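\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{{\it Proof:\/}}{$\Box$\vskip 0.08in}
\numberwithin{equation}{section}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{center}{\large\bf
Homotopy and $q$-homotopy skein modules of $F\times I$:\\
the basis theorem from two state models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Layered links generate the $q$-homotopy skein module of a thickened surface. They form a basis when $q=1$ (Hoste and Przytycki), and for general $q$ when the surface has abelian fundamental group (Przytycki).

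We give a short proof of this theorem. The inductive construction of an invariant is replaced by two closed formulas: a sum over partitions of the components of a link, and a sum over forests of its crossings. Independence of layered links is read off from the terms of top degree.
\end{abstract}

\section{Introduction}

Skein modules carry the linear relations of Alexander, Conway and Jones from $S^3$ to other 3-manifolds. For a thickened surface $F\times I$ the relations usually lead quickly to a set of generators. The real work is to prove that the generators are independent.

For the homotopy skein module this was done by Hoste and Przytycki \cite{H-P}. Their result, and Turaev's independent work \cite{Tu}, give a quantization of Goldman's Lie algebra of curves \cite{Gol}. Przytycki then introduced the $q$-analogue and proved the basis theorem \cite[Theorem 6.1]{Pr}, which is our Theorem \ref{main}. His proof, following \cite{H-P}, constructs the coordinates of a link by nested inductions on the numbers of components and of wrongly layered crossings. It must show that the result depends neither on the order of the crossing changes nor on the order of homotopic components, and each Reidemeister move needs a further induction. Kaiser \cite{Ka-1} gave a different proof and extended the theorem to other 3-manifolds. He derives a presentation of the module from homotopies of paths in spaces of singular links.

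Our proof does not compute coordinates. It is enough to have a polynomial invariant which obeys the skein relation and whose leading monomial lists the homotopy classes of the components. Such an invariant can be written down at once, with no choices: Formula \eqref{Psi} for abelian $\pi_1(F)$, and Formula \eqref{Phi} for $q=1$. From the literature we use only Reidemeister's theorem, in the form stated in Remark \ref{moves}. In particular, neither Goldman's theorem nor the Poincar\'e--Birkhoff--Witt theorem is needed. For completeness, the last section proves the converse statement on torsion.

The ingredients have a history. For links in $S^3$, Przytycki \cite[Section 3]{Pr} expressed the class of a link by a dichromatic polynomial and by a sum over forests, and Kaiser announced a generalization of his formula in the abstract \cite{Ka-2}. Our first sum is a variant of the Potts model for the dichromatic polynomial. Kravchenko and Polyak \cite{K-P} obtained Milnor's link homotopy invariants by counting trees of crossings. The weights in our second sum are, up to sign, the tree coefficients of the Magnus expansion. For rooted trees they were studied by Murua \cite{Mu} and by Wright and Zhao \cite{W-Z}, who relate them to order polynomials. For arbitrary directed trees they appear in \cite{KKKL}, with the contraction rule of Lemma \ref{weights}(a). That rule is proved by order polynomials in \cite{Geo}, and further relations are discussed in \cite{BBM}. We claim no novelty for Section 3. What appears to be new is the pair of state sums on a surface and the proof they give.

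\section{Definitions}

All links are oriented, and the empty link is allowed. Two links are {\it link homotopic} if they are related by ambient isotopy and changes of self-crossings. A crossing is {\it mixed} if its strands lie on different components.

\begin{definition}
Let $M$ be an oriented 3-manifold and $R=\Z[q^{\pm1},z]$. Take the free $R$-module on the link homotopy classes of links in $M$, and impose the relation
\begin{equation}\label{skein}
q^{-1}L_+-qL_-=zL_0
\end{equation}
whenever $L_+$ and $L_-$ differ by the sign of one mixed crossing and $L_0$ is its oriented smoothing. The result is the $q$-homotopy skein module $\HS^q(M)$. The same construction over $\Z[z]$, with $q=1$, gives the homotopy skein module $\HS(M)$.
\end{definition}

From now on $M=F\times I$, where $F$ is any oriented surface. Let $\hat\pi$ be the set of free homotopy classes of oriented loops in $F$, with a fixed linear order. Take commuting variables $x_\gamma$, $\gamma\in\hat\pi$. To a link or diagram $L$ with components $K_1,\dots,K_n$ we assign the monomial
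$$x(L)=x_{[K_1]}\cdots x_{[K_n]}.$$

\begin{definition}
A link $K_1\cup\dots\cup K_n$, $n\ge0$, is layered if its components lie in disjoint horizontal layers, with $K_i$ above $K_{i+1}$, and $[K_1]\le\dots\le[K_n]$. We write $\B$ for the set of link homotopy classes of layered links.
\end{definition}

A homotopy of a component can be carried out inside its own layer. Hence {\it distinct elements of $\B$ have distinct monomials}.

\begin{remark}\label{moves}{\rm
We work with diagrams on $F$, up to isotopy of $F$. By Reidemeister's theorem, two diagrams give isotopic links exactly when they are related by Reidemeister moves. It suffices to use all oriented moves of the first two types and the single move $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ between positive 3-braids. Indeed, these generate every other oriented move within the disc of that move \cite[Theorem 1.2]{Po}.

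As usual, a skein triple can be isotoped so that its crossing is a crossing of a diagram. So a function on diagrams induces a linear map on the skein module if it is invariant under these moves and under self-crossing changes, and satisfies \eqref{skein} at mixed crossings.}
\end{remark}

\section{Elementary properties of order polynomials}

A {\it forest} is a finite directed graph with no cycle, directions being ignored. Loops and pairs of parallel edges count as cycles. Isolated vertices count as trees. We write $uv$ for an edge directed from $u$ to $v$.

For a forest $S$, let $\Omega_S(N)$ be the number of maps $f$ from its vertices to $\{1,\dots,N\}$ such that $f(u)\ge f(v)$ for every edge $uv$. This is Stanley's order polynomial \cite{St}. If $S$ is a tree, sorting the maps by the size $j$ of their image writes $\Omega_S(N)$ as a linear combination of the $\binom Nj$ with $j\ge1$. So it is a polynomial divisible by $N$. Since $\Omega$ is multiplicative over trees,
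\begin{equation}\label{div}
N^k \text{ divides } \Omega_S(N) \text{ if $S$ has $k$ trees.}
\end{equation}

\begin{definition}
The weight $w(S)\in\Q$ of a forest with $k$ trees is the coefficient of $N^k$ in $\Omega_S(N)$. In particular, a forest with no edges has weight $1$.
\end{definition}

\begin{lemma}\label{weights}
Let $S$ be a forest.
\begin{enumerate}
\item[(a)] If $u,v$ lie in different trees of $S$, and $S_{u=v}$ is obtained by identifying them, then
$$w(S+uv)+w(S+vu)=w(S_{u=v}).$$
\item[(b)] If $a,b,c$ lie in three different trees of $S$, then
$$w(S+ab+ac)+w(S+ac+bc)=w(S+ab+bc).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ have $k$ trees, and let $f$ be a map counted by $\Omega_S$.

(a) At least one of $f(u)\ge f(v)$ and $f(v)\ge f(u)$ holds, and both hold exactly when $f(u)=f(v)$. Therefore
$$\Omega_{S+uv}+\Omega_{S+vu}=\Omega_{S_{u=v}}+\Omega_S .$$
Take the coefficient of $N^{k-1}$. By \eqref{div} the last term contributes nothing.

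(b) If $f(a)\ge f(c)$, then at least one of $f(a)\ge f(b)$ and $f(b)\ge f(c)$ holds. Conversely, these two together imply $f(a)\ge f(c)$. Therefore
$$\Omega_{S+ab+ac}+\Omega_{S+ac+bc}=\Omega_{S+ab+bc}+\Omega_{S+ac}.$$
Take the coefficient of $N^{k-2}$. The forest $S+ac$ has $k-1$ trees, so again the last term contributes nothing.
\end{proof}

\section{The case of $M=F\times I$}

\begin{theorem}\label{main}
Let $F$ be an oriented surface.
\begin{enumerate}
\item[(i)] $\B$ generates the $R$-module $\HS^q(F\times I)$.
\item[(ii)] $\B$ is a basis of the $\Z[z]$-module $\HS(F\times I)$.
\item[(iii)] If $\pi_1(F)$ is abelian, then $\B$ is a basis of the $R$-module $\HS^q(F\times I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Generation is the usual argument. Number the components of a diagram so that $[K_1]\le\dots\le[K_n]$, and change mixed crossings until $K_i$ passes over $K_j$ whenever $i<j$. The result represents an element of $\B$. By \eqref{skein}, each change multiplies the class of the diagram by $q^{\pm2}$, modulo a multiple of a link with $n-1$ components. Induction on $n$ gives (i), and also generation for $q=1$.

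For independence we exhibit a function $W$ on diagrams, with values in the polynomial ring $\Q(q,z)[x_\gamma:\gamma\in\hat\pi]$, such that:
\begin{enumerate}
\item[(1)] $W(D)$ is a nonzero scalar multiple of $x(D)$, plus terms of lower degree in the $x_\gamma$;
\item[(2)] $W$ satisfies \eqref{skein} at mixed crossings, with $q=1$ in case (ii);
\item[(3)] $W$ is invariant under self-crossing changes and Reidemeister moves.
\end{enumerate}
This is enough. By (2) and (3), $W$ is defined on the skein module. Given a nontrivial linear combination of elements of $\B$, let $n$ be the largest number of components that occurs in it. By (1), the degree $n$ part of its image is a nontrivial combination of distinct monomials, and so is not zero.

\medskip
\noindent{\bf Part (iii): a sum over partitions.}
Suppose first that $F$ is connected, so that $\hat\pi=H_1(F)$. Let $D$ have $n$ components, and let $P$ be a partition of the set of components into $|P|$ blocks. Write $h(B)$ for the sum of the homology classes in a block $B$. Write $\ell(P)$ for the sum of the signs of the crossings whose two strands lie in different blocks. Put $y=z/(q^{-1}-q)$ and
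\begin{equation}\label{Psi}
\Psi(D)=\sum_P\, y^{\,n-|P|}\,q^{\ell(P)}\prod_{B\in P}x_{h(B)} .
\end{equation}

Property (1) holds because only the partition into singletons has degree $n$. Property (3) holds because the homology class of each component, and the sum of the signs of the crossings between any two distinct components, are invariant.

For (2), let the crossing be between components $u$ and $v$, and consider $q^{-1}\Psi(D_+)-q\Psi(D_-)$. If $P$ separates $u$ from $v$, then $\ell(P)$ is larger by $2$ for $D_+$ than for $D_-$, so $P$ contributes $0$. The other partitions are exactly the partitions of the $n-1$ components of $D_0$. For them, $\ell(P)$ and the classes $h(B)$ are the same in all three diagrams. So each contributes $(q^{-1}-q)y=z$ times its term in $\Psi(D_0)$.

If $F$ is disconnected and each of its components has abelian fundamental group, we admit only blocks lying in a single component of $F$, and take $h(B)$ in the homology of that component. The argument is unchanged. This proves (iii).

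\medskip
\noindent{\bf Part (ii): a sum over forests.}
Let $G(D)$ be the graph with one vertex for each component of $D$ and one edge for each crossing, directed from the upper strand to the lower one. A {\it forest of $D$} is a set $S$ of crossings which, together with all the vertices of $G(D)$, forms a forest. Let $\epsilon(S)$ be the product of the signs of these crossings, and let $D^S$ be the diagram obtained by smoothing them. Put
\begin{equation}\label{Phi}
\Phi(D)=\sum_{S}\, z^{|S|}\,\epsilon(S)\,w(S)\,x(D^S),
\end{equation}
where $S$ runs over the forests of $D$ and $|S|$ is the number of crossings in $S$.

\smallskip
{\it Property (1).} Since $S$ has no cycle, each successive smoothing joins two different components. Thus $x(D^S)$ has degree $n-|S|$, and the empty set contributes $x(D)$.

\smallskip
{\it Property (2).} Let $p$ be a mixed crossing. It is an edge $uv$ of $G(D_+)$ and an edge $vu$ of $G(D_-)$, and contracting it gives $G(D_0)$. Forests without $p$ cancel in $\Phi(D_+)-\Phi(D_-)$. The forests with $p$ are the sets $S+p$, where $S$ is a forest of $D_0$. Such a set contributes
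$$z^{|S|+1}\epsilon(S)\,\bigl(w(S+uv)+w(S+vu)\bigr)\,x(D_0^S).$$
By Lemma \ref{weights}(a), this is $z$ times the term of $S$ in $\Phi(D_0)$.

\smallskip
{\it Property (3).} A self-crossing is a loop of $G(D)$. It lies in no forest, so changing it has no effect. For the moves, observe that if a diagram meets a disc in arcs, then its monomial depends on these arcs only through the way they pair their endpoints.

\begin{enumerate}
\item[($\Omega1$)] The move adds a self-crossing, which lies in no forest. No term changes.

\item[($\Omega2$)] The move adds crossings $p,p'$ of opposite signs, which as edges have the same tail and the same head. Forests containing neither give the terms of the old diagram, and no forest contains both. For $S$ containing neither, $S+p$ is a forest exactly when $S+p'$ is, and then their weights agree. Their monomials agree too, since either smoothing joins the incoming end of each strand to the outgoing end of the other. The two terms cancel.

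\item[($\Omega3$)] Let $D$ contain $\sigma_1\sigma_2\sigma_1$, and let $D'$ have $\sigma_2\sigma_1\sigma_2$ in its place. Call the top, middle and bottom strands $1,2,3$. The three crossings are positive, and they occur in the order $12,13,23$ in $D$ and in the order $23,13,12$ in $D'$. Thus $G(D)=G(D')$, and the two sums have the same forests, signs and weights. No forest contains all three crossings.

Smoothing a crossing deletes its letter from the braid word. The permutations left in the disc are as follows, where $s_i$ is the transposition underlying $\sigma_i$.
$$
\begin{array}{c|cccc|ccc}
\text{smoothed}&\text{none}&12&13&23&12,13&13,23&12,23\\ \hline
D &s_1s_2s_1&s_2s_1&1&s_1s_2&s_1&s_1&s_2\\
D'&s_2s_1s_2&s_2s_1&1&s_1s_2&s_2&s_2&s_1
\end{array}
$$
So a forest with at most one crossing in the disc gives the same term for $D$ and $D'$.

Group the remaining forests by their part $S$ outside the disc. Let $a,b,c$ be the components containing strands $1,2,3$. Adding any two of the edges $ab,ac,bc$ to $S$ gives a forest exactly when $a,b,c$ lie in three different trees of $S$. In that case, let $m_i$ be the monomial obtained by smoothing $S$ and placing the permutation $s_i$ in the disc. By the table, the three forests together contribute to $\Phi(D)-\Phi(D')$ the product of $z^{|S|+2}\epsilon(S)(m_1-m_2)$ and
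$$w(S+ab+ac)+w(S+ac+bc)-w(S+ab+bc).$$
This is zero by Lemma \ref{weights}(b).
\end{enumerate}
Hence $\Phi$ has properties (1)--(3), which proves (ii).
\end{proof}

\begin{remark}{\rm
Bases survive extension of scalars. So (iii) holds over any commutative ring with a chosen unit $q$ and element $z$, and (ii) holds over any commutative ring with a chosen $z$. If $q^2=1$, then \eqref{skein} reads $L_+-L_-=qzL_0$. Thus (ii) also covers the case $q=-1$, which is treated in \cite{Pr}.}
\end{remark}

\section{Examples}

The following computations are not used in the proof.

\begin{example}{\rm
A single edge has $\Omega=N(N+1)/2$ and weight $\frac12$. So for a knot $K_1$ lying above a knot $K_2$,
$$\Phi(K_1\cup K_2)=x_{[K_1]}x_{[K_2]}+\frac z2\sum_{p}\epsilon(p)\,x\bigl((K_1\cup K_2)^{\{p\}}\bigr),$$
where $p$ runs over the mixed crossings. The last sum is Goldman's bracket.

The path $ab+bc$ has $\Omega=N(N+1)(N+2)/6$. The trees $ab+ac$ and $ac+bc$ both have $\Omega=N(N+1)(2N+1)/6$. The smallest case of the third Reidemeister move is therefore the identity $\frac16+\frac16=\frac13$.}
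\end{example}

\begin{example}{\rm
Let $F$ be a disc, so that there is only one variable, $t$. The signs of the crossings of $K_i$ over $K_j$ add up to the linking number $l_{ij}$, and so do those of $K_j$ over $K_i$. By repeated use of Lemma \ref{weights}(a), the weights of all orientations of an undirected forest add up to $1$. Hence
$$\Phi(L)=\sum_S z^{|S|}\,t^{\,n-|S|}\prod_{\{i,j\}\in S}l_{ij},$$
summed over the undirected forests on $\{1,\dots,n\}$. The trivial link of $m$ components has value $t^m$, so this recovers Formula 3.4 of \cite{Pr}.}
\end{example}

\section{Torsion}

The hypothesis in Theorem \ref{main}(iii) cannot be dropped \cite[Theorem 7.1]{Pr}. The idea of resolving two crossings in both orders is Przytycki's. We choose the curves so that one argument serves for every surface.

\begin{theorem}
If some component of $F$ has nonabelian fundamental group, then $\B$ is linearly dependent in $\HS^q(F\times I)$, and this module has torsion.
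\end{theorem}

\begin{proof}
Take noncommuting elements $a,g\in\pi_1(F,p)$. Draw two curves which cross at $p$ and represent $a$ and $a^{-1}$. Near $p$, push a thin finger out of the first curve and along $g$, until its tip crosses the second curve close to $p$. Let $s$ be one of the two crossings at the tip. Smoothing $p$ gives a knot $K_p$ in the trivial class. Smoothing $s$ gives a knot $K_s$ in the class of $g^{-1}aga^{-1}\ne1$. So $K_p$ and $K_s$ are different elements of $\B$.

Choose the other crossings arbitrarily, and let $D_{\pm\pm}$ be the four diagrams given by the signs at $p$ and $s$. Apply \eqref{skein} to
$$q^{-2}D_{++}-D_{+-}-D_{-+}+q^2D_{--}.$$
Resolving at $p$ gives $(q^{-1}-q)zK_p$, and resolving at $s$ gives $(q^{-1}-q)zK_s$. Therefore
$$(q^{-1}-q)\,z\,(K_p-K_s)=0 .$$
Finally, $L\mapsto x(L)$, $q\mapsto1$, $z\mapsto0$ defines a homomorphism from the skein module to $\Z[x_\gamma:\gamma\in\hat\pi]$. It separates $K_p$ from $K_s$, so $K_p-K_s$ is a nonzero torsion element.
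\end{proof}

\end{document}
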